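\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, enumitem, hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal index bound for Bianchi groups]{The optimal index bound for special subgroups of Bianchi groups}
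\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Bianchi group has a congruence subgroup of level 2 and index at most 30 which embeds in a right-angled Coxeter group. The best previous bound was 60. The bound 30 is optimal: no subgroup of smaller index in $\PSL(2,\OO_3)$, congruence or not, has such an embedding. For fields of even discriminant the optimal bound is 6. We also show that the least degree of a special cover of the figure-eight knot complement is 5.
\end{abstract}

\maketitle

\section{Introduction}

As in \cite{Chu1}, we call a group \emph{special} if it embeds in a right-angled Coxeter group (RACG). Such a group may have torsion. The terminology comes from the special cube complexes of Haglund and Wise \cite{HW}. By the work of Agol \cite{Agol} and Wise \cite{Wise}, every lattice $\Gamma$ in $\PSL(2,\CC)$ has a special subgroup of finite index. We write $\mathrm{sp}(\Gamma)$ for the least such index.

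Let $m$ be a square-free positive integer and let $\OO_m$ be the ring of integers of $\Q(\sqrt{-m})$. This note answers the following question about the Bianchi groups $\PSL(2,\OO_m)$.

\begin{question}
What is the smallest $N$ such that $\mathrm{sp}(\PSL(2,\OO_m))\leq N$ for every $m$?
\end{question}

Agol, Long, and Reid \cite{ALR} proved that the Bianchi groups are virtually special, and Bergeron, Haglund, and Wise \cite{BHW} extended this to arithmetic lattices of simplest type. The first uniform bound is due to Chu \cite{Chu1}. She found special subgroups of index 48, 120, and 72 for $m\equiv1,2\bmod4$, $m\equiv3\bmod8$, and $m\equiv7\bmod8$ respectively. Related effective results were obtained by DeBlois, Miller, and Patel \cite{DMP}. Chu later showed that the principal congruence subgroup of level 2 is always special \cite[Proposition 1.2]{Chu2}. This lowers the three indices to 48, 60, and 36, which to our knowledge are the best bounds so far. We prove that $N=30$.

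\begin{theorem}\label{thm: main}
For every square-free positive integer $m$, the group
\[
\Delta_m=\left\{\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in\PSL(2,\Z[\sqrt{-m}]) : \gamma\in2\OO_m\right\}
\]
embeds in a RACG. It is a congruence subgroup of level 2 in $\PSL(2,\OO_m)$, and
\[
[\PSL(2,\OO_m):\Delta_m]=
\begin{cases}
6&\text{if }m\equiv1,2\bmod4,\\
30&\text{if }m\equiv3\bmod8,\\
18&\text{if }m\equiv7\bmod8.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm: sharp}
We have $\mathrm{sp}(\PSL(2,\OO_3))=30$ and $\mathrm{sp}(\PSL(2,\OO_2))=6$. Thus 30 is the optimal bound for the family of all Bianchi groups, and 6 is the optimal bound for the family with $m\equiv1,2\bmod4$.
\end{theorem}

We do not know whether 18 is optimal for the family with $m\equiv7\bmod8$.

The proof of Theorem \ref{thm: main} begins as in \cite{ALR,Chu1,Chu2}. The four-square theorem places a lattice of signature $(3,1)$ inside the unimodular lattice of signature $(6,1)$, whose level 2 congruence group is a RACG. We use an odd lattice that is not invariant under the whole Bianchi group, and this choice already gives index 6. For $m\equiv3\bmod4$ we then adjoin a symmetry of the right-angled polytope, and embed the resulting extension in a larger, abstract RACG.

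For Theorem \ref{thm: sharp} we develop obstructions to being special and apply them to all subgroups of small index. The argument is by hand, except that we quote from the census \cite{census} the list of orientable manifolds made of four regular ideal tetrahedra.

The figure-eight knot group is the subgroup
\[
\Gamma_8=\left\langle\begin{pmatrix}1&1\\0&1\end{pmatrix},\begin{pmatrix}1&0\\ \zeta&1\end{pmatrix}\right\rangle,\qquad \zeta=\frac{1+\sqrt{-3}}2,
\]
of $\PSL(2,\OO_3)$ \cite{Riley}. Special subgroups of $\Gamma_8$ of index 20 and 10 were found in \cite{Chu1} and \cite{Chu2}. Theorem \ref{thm: main} and our obstructions give the exact value.

\begin{cor}\label{cor: eight}
The least degree of a cover of the figure-eight knot complement with special fundamental group is 5.
\end{cor}

Section \ref{sec: prelim} collects what we need about RACGs, including the lemma on extensions. Section \ref{sec: forms} introduces the quadratic forms and computes the index of $\Delta_m$. Theorems \ref{thm: main} and \ref{thm: sharp} are proved in Sections \ref{sec: main} and \ref{sec: sharp}, and the figure-eight knot is treated in Section \ref{sec: eight}.

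\section{Preliminaries}\label{sec: prelim}

\subsection{Right-angled Coxeter groups and their trees}\label{subsec: trees}
For a finite simplicial graph $X$, the RACG $C(X)$ is generated by the vertices of $X$, subject to the relations that each has order 2 and that adjacent vertices commute. The facts in this subsection are standard; see \cite{Davis}.

An induced subgraph $Y$ of $X$ gives a subgroup $C(Y)$, which is a retract of $C(X)$. Every finite subgroup of $C(X)$ is conjugate into $C(K)$ for a clique $K$. In particular, a special group has no element of order 3. The Tits representation is faithful, integral, and trivial modulo 2, so a special group is residually a finite 2-group.

A \emph{reflection of type $s$} is a conjugate of the generator $s$. Reflections correspond to the hyperplanes of the Davis complex, and hyperplanes which cross have adjacent types. So if a set $S$ of vertices spans no edge, the hyperplanes with type in $S$ are dual to a tree $T_S$. The group $C(X)$ acts on $T_S$, with inversions, and $T_S$ collapses equivariantly onto $T_s=T_{\{s\}}$ for each $s\in S$. The stabilizer of any point of $T_s$ is conjugate into $C(X\setminus\{s\})$ or $C(\mathrm{star}(s))$. If $o_s\in T_s$ is the base vertex, the word length of $g$ is $\sum_s d(o_s,go_s)$.

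\subsection{Involutions}
Involutions are used in \cite{CEPR} to recognize RACGs. We will use them to obstruct embeddings.

Let $t\in C(X)$ satisfy $t^2=1$. Then $t$ is conjugate to the product of the vertices of a clique $K$, and $K$ is determined by the image of $t$ in the abelianization. If $s\in K$, then $t$ inverts an edge of $T_s$, whose midpoint is the only fixed point of $t$. Let $t^{(s)}$ be the reflection corresponding to this edge. If $s\notin K$, put $t^{(s)}=1$.

\begin{lemma}\label{lem: involutions}
Let $t,t'\in C(X)$ be involutions.
\begin{enumerate}[label=(\alph*)]
\item The elements $t^{(s)}$ commute, and their product is $t$.
\item $(gtg^{-1})^{(s)}=gt^{(s)}g^{-1}$ for all $g\in C(X)$.
\item If $t$ and $t'$ commute, then $(tt')^{(s)}=t^{(s)}t'^{(s)}$. If moreover $t^{(s)}$ and $t'^{(s)}$ are both nontrivial, they are equal.
\item If $t$ and $t'$ commute and are distinct, they are not conjugate.
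\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) follows from the definition. For the other parts we may therefore assume that the involutions lie in $C(K)$ for a clique $K$. There $t^{(s)}$ is the $s$-coordinate of $t$, and $C(K)$ injects into the abelianization.
\end{proof}

\subsection{Extensions of degree two}

\begin{lemma}\label{lem: extension}
Let a group $\langle\sigma\rangle$ of order 2 act on a finite graph $X$. If no vertex $x$ is adjacent to $\sigma x$, then $C(X)\rtimes\langle\sigma\rangle$ embeds in a RACG.
\end{lemma}

\begin{proof}
Let $I$ be the set of orbits of vertices. Call $\{i,j\}\subset I$ \emph{matched} if $i$ and $j$ are distinct orbits of size 2 joined by exactly two edges. These edges are then disjoint and exchanged by $\sigma$. If two distinct orbits are joined by an edge and are not matched, all possible edges between them are present.

Let $\mathcal J$ consist of the empty set, the singletons $\{i\}$ with $i$ an orbit of size 2, and the matched pairs. For $J\in\mathcal J$, choose a function $\epsilon_J$ from the union of the orbits in $J$ to $\Z/2$, which satisfies $\epsilon_J(\sigma x)=\epsilon_J(x)+1$ and takes equal values on adjacent vertices.

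Define a RACG $C'$ with generators $s_i$ for $i\in I$ and $c_J$ for $J\in\mathcal J$ as follows. The $c_J$ commute with each other, $c_J$ commutes with $s_i$ when $i\notin J$, and $s_i$ commutes with $s_j$ when an edge of $X$ joins $i$ to $j$. Put
\[
A=\langle c_J:J\in\mathcal J\rangle,\qquad A_i=\langle c_J:i\notin J\rangle,\qquad c=\prod_{J\in\mathcal J}c_J\neq1.
\]
Let $Y$ be the graph with vertices $(i,aA_i)$ for $i\in I$ and $a\in A$. Here $(i,aA_i)$ is adjacent to $(j,a'A_j)$ when an edge of $X$ joins $i$ to $j$ and $aA_i\cap a'A_j\neq\emptyset$. The map $C(Y)\rtimes A\to C'$ which is the identity on $A$ and sends $(i,aA_i)$ to $as_ia^{-1}$ is an isomorphism, with inverse given by $s_i\mapsto(i,A_i)$. This is an instance of a well-known decomposition of Coxeter groups \cite{BD}.

For a vertex $x$ in the orbit $i$, set
\[
\phi(x)=\Big(i,\ \prod_{J\ni i}c_J^{\epsilon_J(x)}A_i\Big).
\]
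Then $\phi(\sigma x)=c\,\phi(x)$, and the coordinates $c_{\{i\}}$ show that $\phi$ is injective. Two vertices in the same orbit are not adjacent, and neither are their images. For $x\in i$ and $y\in j$ with $i\neq j$, the two cosets are disjoint exactly when $J=\{i,j\}$ is matched and $\epsilon_J(x)\neq\epsilon_J(y)$. Hence $\phi(x)$ and $\phi(y)$ are adjacent if and only if $x$ and $y$ are. So $\phi$ identifies $X$ with an induced subgraph of $Y$, and
\[
C(X)\rtimes\langle\sigma\rangle\cong C(\phi(X))\rtimes\langle c\rangle\leq C'.\qedhere
\]
\end{proof}

\subsection{A right-angled hyperbolic polytope}
Write vectors of $\Z^7$ as $(a,x,c)$ with $a,c\in\Z$ and $x\in\Z^5$, and let
\[
F(a,x,c)=x\cdot x-2ac .
\]
We denote the associated bilinear form by $(\,,)$, so that $(v,v)=F(v)$. The form $F$ is odd and unimodular of signature $(6,1)$. It is therefore equivalent over $\Z$ to $-x_0^2+x_1^2+\dots+x_6^2$. Let $\mathrm O^+(F;\Z)$ be the group of its integral isometries which preserve each sheet of the hyperboloid $F=-1$. Let $C_6$ be the normal subgroup of those congruent to the identity modulo 2.

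\begin{theorem}[{\cite[Theorem 2.1]{ERT}}]\label{thm: ERT}
The group $C_6$ is the RACG generated by the reflections in the facets of a right-angled polytope $P_6\subset\HH^6$.
\end{theorem}

Every reflection in $C_6$ is the reflection in a vector $v\in\Z^7$ with $(v,v)=1$. Indeed, let $v$ be a primitive normal vector. By unimodularity $(v,v')=1$ for some $v'\in\Z^7$. The reflection moves $v'$ by $-2v/(v,v)$, and this must lie in $2\Z^7$.

\section{Bianchi groups and quadratic forms}\label{sec: forms}

\subsection{An odd lattice of Hermitian matrices}
Let $V$ be the real vector space of Hermitian matrices
\[
[a,z,c]=\begin{pmatrix}a&z\\ \bar z&2c\end{pmatrix},\qquad a,c\in\R,\ z\in\CC,
\]
with the quadratic form $-\det=|z|^2-2ac$. The group $\PSL(2,\CC)$ acts faithfully and isometrically on $V$ by $g\cdot H=gH\bar g^{t}$. Put $R=\Z[\sqrt{-m}]$ and $R^\#=(\sqrt{-m})^{-1}R$. Then
\[
\Lambda=\{[a,z,c]:a,c\in\Z,\ z\in R\},\qquad \Lambda^*=\{[a,z,c]:a,c\in\Z,\ z\in R^\#\}
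\]
are dual lattices. Note that $R^\#$ is an $R$-module, and that $\Tr z=z+\bar z$ lies in $2\Z$ for $z\in R^\#$.

Choose $y\in\Z^4$ with $y\cdot y=m$. The linear map $\CC\to\R^5$ with $1\mapsto(1,0)$ and $\sqrt{-m}\mapsto(0,y)$ gives an isometric embedding of $V$ in $(\R^7,F)$ which carries $\Lambda$ into $\Z^7$. Letting $\PSL(2,\CC)$ act trivially on $V^\perp$, we obtain an injective homomorphism
\[
\varphi_m:\PSL(2,\CC)\to\mathrm O^+(F;\R).
\]
Since $\Z^7$ pairs integrally with $\Lambda$, its orthogonal projection to $V$ lies in $\Lambda^*$.

\subsection{Congruence subgroups of Bianchi groups}\label{subsec: index}
Reduction modulo 2 maps $\PSL(2,\OO_m)$ onto $\SL(2,\OO_m/2\OO_m)$. This group has order 48, 60, or 36 according as $m\equiv1,2\bmod4$, $m\equiv3\bmod8$, or $m\equiv7\bmod8$.

If $m\equiv1,2\bmod4$, then $R=\OO_m$, and $\Delta_m$ is the preimage of the upper triangular subgroup, which has order 8. If $m\equiv3\bmod4$, then $R=\Z+2\OO_m$, and $\Delta_m$ is the preimage of the subgroup of order 2 generated by $\smat1101$. This gives the indices 6, 30, and 18.

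\section{Proof of Theorem \ref{thm: main}}\label{sec: main}

Let $\Delta_m^0\leq\Delta_m$ be the subgroup defined by the condition $\gamma\in2R$.

\subsection{The case \texorpdfstring{$m\equiv1,2\bmod4$}{m = 1,2 mod 4}}
Here $\Delta_m^0=\Delta_m$, so the following proposition suffices.

\begin{prop}\label{prop: level 2}
For every $m$, we have $\varphi_m(\Delta_m^0)\leq C_6$.
\end{prop}

\begin{proof}
Let $g=\smat\alpha\beta\gamma\delta\in\Delta_m^0$. If $v\in\Z^7$ projects to $H\in\Lambda^*$, then $\varphi_m(g)v-v=g\cdot H-H$. It is therefore enough to show that $g\cdot H-H\in2\Lambda$ for $H$ in a generating set of $\Lambda^*$. We have
\begin{align*}
g\cdot[1,0,0]&=\big[\,|\alpha|^2,\ \alpha\bar\gamma,\ \tfrac12|\gamma|^2\,\big],\\
g\cdot[0,0,1]&=\big[\,2|\beta|^2,\ 2\beta\bar\delta,\ |\delta|^2\,\big],\\
g\cdot[0,z,0]&=\big[\,\Tr(\alpha\bar\beta z),\ \alpha\bar\delta z+\beta\bar\gamma\bar z,\ \tfrac12\Tr(\gamma\bar\delta z)\,\big].
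\end{align*}
Since $\alpha\delta\in1+2R$, the integers $|\alpha|^2$ and $|\delta|^2$ are odd. Together with $\gamma\in2R$, this settles the first two lines. In the third line let $z\in R^\#$. The first and last coordinates are even. Using $\alpha\delta-\beta\gamma=1$, the change in the middle coordinate is
\[
\alpha\bar\delta z+\beta\bar\gamma\bar z-z=\alpha(\bar\delta-\delta)z+\beta\Tr(\gamma z).
\]
This lies in $2R$ because $\bar\delta-\delta\in2\sqrt{-m}\,\Z$.
\end{proof}

\subsection{The case \texorpdfstring{$m\equiv3\bmod4$}{m = 3 mod 4}}

\begin{prop}
If $m\equiv3\bmod4$, then $\Delta_m$ embeds in a RACG.
\end{prop}

\begin{proof}
The diagonal entries of an element of $\Delta_m$ are congruent to 1 modulo $2\OO_m$. Hence $g\mapsto\gamma$ is a homomorphism $\Delta_m\to2\OO_m/2R\cong\Z/2$ with kernel $\Delta_m^0$. So $\Delta_m$ is generated by $\Delta_m^0$ and $\smat10{1-\sqrt{-m}}1$. Let $\tau$ be the image of this matrix under $\varphi_m$, and put $n=(1,y)\in\Z^5$. Checking on $V$ and on $V^\perp$ gives
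\[
\tau(a,x,c)=\Big(a,\ x+an,\ c+x\cdot n+\frac{m+1}2\,a\Big).
\]
Thus $\tau\in\mathrm O^+(F;\Z)$ and $\tau\notin C_6$, while $\tau^2\in C_6$. Since $m\equiv3\bmod4$, every $v=(a,x,c)\in\Z^7$ satisfies
\begin{equation}\label{eq: parity}
(v,\tau v)=(v,v)-\frac{m+1}2\,a^2\equiv(v,v)\pmod2 .
\end{equation}

As $\tau$ normalizes $C_6$, it permutes the chambers of $C_6$. Hence the coset $C_6\tau$ contains a symmetry $\sigma$ of $P_6$. The element $\sigma^2$ lies in $C_6$ and preserves $P_6$, so it is trivial. By Proposition \ref{prop: level 2},
\[
\varphi_m(\Delta_m)\leq C_6\rtimes\langle\sigma\rangle .
\]
Let $v\in\Z^7$ be a unit normal vector of a facet of $P_6$. Since $\sigma\equiv\tau\bmod2$, equation \eqref{eq: parity} shows that $(v,\sigma v)$ is odd. So this facet is not orthogonal to its image under $\sigma$. The hypothesis of Lemma \ref{lem: extension} holds, and $C_6\rtimes\langle\sigma\rangle$ embeds in a RACG.
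\end{proof}

Together with Section \ref{subsec: index}, the two propositions prove Theorem \ref{thm: main}.

\begin{remark}
As in \cite{Chu1,Chu2}, the group $\varphi_m(\Delta_m^0)$ is a geometrically finite subgroup of $C_6$. By the proof of Lemma \ref{lem: extension}, $C_6$ is a retract of a finite-index subgroup of the larger RACG. Since $P_6$ has finitely many symmetries, a single RACG contains all the groups $\Delta_m$.
\end{remark}

\begin{remark}
For $m\equiv3\bmod4$, the group $\Delta_m$ has index 3 in $\PSL(2,\Z[\sqrt{-m}])$. The latter group has elements of order 3, so $\mathrm{sp}(\PSL(2,\Z[\sqrt{-m}]))=3$.
\end{remark}

\section{Proof of Theorem \ref{thm: sharp}}\label{sec: sharp}

It remains to prove the lower bounds. Whenever a group is assumed to be special, we fix an embedding in a RACG and use Lemma \ref{lem: involutions} freely. We write $U_\lambda=\smat1\lambda01$. An element which commutes with $U_\lambda$, for $\lambda\neq0$, is upper triangular.

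\subsection{The case \texorpdfstring{$m=2$}{m = 2}}

\begin{prop}
No subgroup of index less than 6 in $\PSL(2,\OO_2)$ is special.
\end{prop}

\begin{proof}
Put $\theta=\sqrt{-2}$. By the Euclidean algorithm, $\PSL(2,\OO_2)$ is generated by $a=\smat0{-1}10$, $U_1$, and $U_\theta$. Let $a_\lambda=U_\lambda aU_\lambda^{-1}$ and $z_\lambda=a_\lambda a_{\lambda+\theta}$. The matrices
\[
z_0=\begin{pmatrix}-1&\theta\\ \theta&1\end{pmatrix},\qquad z_1=\begin{pmatrix}\theta-1&2\\ \theta&1-\theta\end{pmatrix},
\]
and $z_0z_1$ have trace zero, and $aU_1$ has order 3. Hence, for all $\lambda\in\OO_2$,
\begin{equation}\label{eq: m=2}
[a_\lambda,a_{\lambda+\theta}]=1,\qquad[z_{\lambda-1},z_\lambda]=1,\qquad a_{\lambda-1}a_\lambda a_{\lambda+1}=U_{-3}.
\end{equation}

Suppose $\Delta$ is special of index less than 6. The element $aU_1$ acts freely on the cosets, so there are three cosets and $aU_1$ acts as a 3-cycle. The involution $a$ fixes a coset. Since $U_\theta$ conjugates $a$ to the commuting involution $a_\theta$, Lemma \ref{lem: involutions}(d) shows that $U_\theta$ acts nontrivially. If $a$ acted as a transposition, then $U_1$ would act as a different transposition. Then $U_\theta$ would act as $U_1$ does, because they commute, and $a$ would not commute with $a_\theta$. So $a$ acts trivially, and $U_1$ and $U_\theta$ act as 3-cycles. After applying complex conjugation if necessary, they act as the same 3-cycle. Then $\Delta$ contains every $a_\lambda$, and it contains $U_\lambda$ for $\lambda$ in
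\[
\mathfrak q=\{i+j\theta:i+j\equiv0\bmod3\}.
\]

We claim that every nontrivial $r=z_0^{(s)}$ commutes with $U_{1+2\theta}$. Whether $a_\lambda^{(s)}$ is trivial depends only on $\lambda$ modulo $\mathfrak q$. Since $r\neq1$, one of the three classes behaves differently from the other two. For $\lambda$ in this class, $z_{\lambda+1}^{(s)}$ is trivial, while $z_{\lambda-1}^{(s)}$ and $z_\lambda^{(s)}$ are nontrivial and hence equal. So we may take $\lambda\in\{0,1\}$, and $r=z_{\lambda-1}^{(s)}=z_\lambda^{(s)}$.

If $a_\lambda^{(s)}=1$, then $r=a_{\lambda-1}^{(s)}$ and $r=a_{\lambda+\theta}^{(s)}=a_{\lambda+2\theta}^{(s)}$. As $U_{1+2\theta}$ conjugates $a_{\lambda-1}$ to $a_{\lambda+2\theta}$, it commutes with $r$.

If $a_\lambda^{(s)}\neq1$, then $r=a_{\lambda-1+\theta}^{(s)}=a_\lambda^{(s)}$, so $r$ commutes with $U_{\theta-1}$. It also commutes with $a_\lambda$ and $a_{\lambda\pm\theta}$, and therefore with $a_{\lambda\pm1}$. By \eqref{eq: m=2} it commutes with $U_3$, and so with $U_{1+2\theta}=U_3U_{\theta-1}^2$.

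This proves the claim. Hence $z_0$ commutes with $U_{1+2\theta}$, which is false.
\end{proof}

\subsection{Two general obstructions}

\begin{lemma}\label{lem: homology}
If an abelian subgroup of a special group $\Delta$ maps onto $H_1(\Delta;\F_2)$, then $\Delta$ is abelian.
\end{lemma}

\begin{proof}
By the Burnside basis theorem, the subgroup maps onto every quotient of $\Delta$ which is a finite 2-group. These quotients are therefore abelian, and they separate the elements of $\Delta$.
\end{proof}

Suppose a lattice $\Delta<\PSL(2,\CC)$ preserves a tessellation of $\HH^3$ by ideal tetrahedra. Call an edge of a tetrahedron \emph{paired} in that tetrahedron if it is $\Delta$-equivalent to the opposite edge.

\begin{lemma}\label{lem: one cusp}
Suppose that $\Delta$ is transitive on the ideal vertices, with stabilizer $P\cong\Z^2$. Suppose also that each tetrahedron has at least four paired edges, and that each edge is paired in some tetrahedron. Then $\Delta$ is not special.
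\end{lemma}

\begin{proof}
Suppose $\Delta\leq C(X)$, where $X$ has as few vertices as possible. If $X$ were a join, then $C(X)$ would be a product of two smaller RACGs, meeting $\Delta$ in commuting normal subgroups. A nontrivial normal subgroup of a lattice has trivial centralizer, so $\Delta$ would embed in one factor. Hence $X$ is not a join. By minimality and Section \ref{subsec: trees}, $\Delta$ fixes no point of any $T_s$.

We first show that $P$ fixes a point of some $T_s$; compare Krammer's description of the abelian subgroups of Coxeter groups \cite{Krammer}. If $P$ acts on a tree with no fixed point, it translates a line, and the elements having a fixed point form a maximal cyclic subgroup of $P$. Suppose this happens for every $T_s$, and call the subgroup $P_s$. If $s$ and $t$ are not adjacent, then $T_{\{s,t\}}$ collapses onto both $T_s$ and $T_t$. Its maximal cyclic subgroup thus lies in $P_s\cap P_t$, so $P_s=P_t$. Since $X$ is not a join, all the $P_s$ coincide. The elements of this infinite group then have bounded word length, which is impossible.

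So $P$ fixes a point of a tree $T=T_s$, and there is a $\Delta$-equivariant map from the ideal vertices to $T$. Give each edge of the tessellation the distance between the images of its ends as its length. There are finitely many orbits of edges; let $M$ be the largest length. Call a tetrahedron \emph{long} if it has two opposite edges of length $M$. One exists, since an edge of length $M$ is paired somewhere.

For four points in a tree, the largest of the three sums of opposite distances is attained at least twice. So each face of a long tetrahedron has two edges of length $M$. At least one of them is paired in the neighboring tetrahedron, which is therefore long too. Hence all tetrahedra are long.

In a subset of a tree with diameter $M$, all pairs at distance $M$ have the same midpoint. This assigns a point of $T$ to each tetrahedron. Neighboring tetrahedra share an edge of length $M$, so they are assigned the same point. This point is fixed by $\Delta$, a contradiction.
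\end{proof}

\subsection{Two subgroups of \texorpdfstring{$\PSL(2,\OO_3)$}{PSL(2,O3)}}
From now on $\Gamma=\PSL(2,\OO_3)$. Let $\Gamma_1(2)$ be the subgroup of elements congruent to $\smat1*01$ modulo 2. It has index 15. It has no element of order 3, since its traces lie in $2\OO_3$.

\begin{lemma}\label{lem: 15}
The group $\Gamma_1(2)$ is not special.
\end{lemma}

\begin{proof}
Consider the involutions
\[
t_j=\begin{pmatrix}-1&\zeta^j\\-2\zeta^{-j}&1\end{pmatrix}\in\Gamma_1(2).
\]
The product $t_jt_{j+1}$ has trace zero, so $t_j$ and $t_{j+1}$ commute. Direct computation gives
\[
t_0t_1=\begin{pmatrix}\sqrt{-3}&\bar\zeta\\2\zeta&-\sqrt{-3}\end{pmatrix},\qquad t_0t_{\pm1}=U_1t_{\pm2}U_1^{-1},\qquad t_{-2}=U_\zeta^{-1}t_1U_\zeta .
\]
In particular $t'=t_0t_{-1}$ is conjugate to $t_1$ in $\Gamma_1(2)$, and both commute with $t_0$.

Suppose the group is special. If $t_0^{(s)}\neq1$, then $t_1^{(s)}$ and $t'^{(s)}$ are both trivial or both equal to $t_0^{(s)}$. If $t_0^{(s)}=1$, then
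\[
t_{\pm1}^{(s)}=(t_0t_{\pm1})^{(s)}=U_1t_{\pm2}^{(s)}U_1^{-1}.
\]
Since $t_{\pm1}$ commutes with $t_{\pm2}$, it follows that $t_{\pm1}^{(s)}=t_{\pm2}^{(s)}$. So in this case $t_1^{(s)}$ and $t'^{(s)}=t_{-1}^{(s)}$ commute with $U_1$.

In the product $t_1t'$ the factors of the first kind cancel. Hence $t_1t'$ commutes with $U_1$. But its lower left entry is $\pm2\zeta(\sqrt{-3}-1)\neq0$.
\end{proof}

Recall that $\PGL(2,\OO_3)$ is the group of orientation-preserving symmetries of the tessellation of $\HH^3$ by regular ideal tetrahedra; see \cite{MR,census}. Color the tetrahedra black and white so that neighbors have different colors. The color-preserving subgroup has index 2 and is generated by the stabilizers of two neighboring tetrahedra. These are copies of $A_4$, which has no subgroup of index 2. So the color-preserving subgroup is $\Gamma$.

Fix a face $\Phi$. Let $f\in\Gamma$ be a rotation of order 3 preserving $\Phi$, and label the edges of $\Phi$ so that $e_i=f^ie_3$. Let $b_i$ and $w_i$ be the half-turns which reverse $e_i$ and preserve, respectively, the black and the white tetrahedron containing $\Phi$. Thus $b_i=f^ib_3f^{-i}$ and $w_i=f^iw_3f^{-i}$, and $\{1,b_1,b_2,b_3\}$ and $\{1,w_1,w_2,w_3\}$ are Klein four-groups.

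The axes of $b_i$ and $w_i$ are perpendicular to $e_i$ at a common point, and make angles $\pm\pi/6$ with $\Phi$. Hence $b_iw_i$ has order 3, and $b_iw_ib_i=w_ib_iw_i$ is the half-turn about the line perpendicular to $\Phi$ at that point. For $i=1,2,3$ we call this half-turn $p$, $q$, $u$ respectively.

\begin{lemma}\label{lem: 27}
A subgroup of $\Gamma$ containing $p$, $q$, and $(w_2b_1)^2$ is not special.
\end{lemma}

\begin{proof}
The subgroup contains
\[
E=q(w_2b_1)^2p=w_2b_3w_3b_1=w_1b_3w_3b_2,
\]
where the last equality is equivalent to $(w_3b_3)^3=1$. Put $p_\pm=E^{\pm1}pE^{\mp1}$ and $q_\pm=E^{\pm1}qE^{\mp1}$. Also put $y_i=w_3b_iw_3$ and $z_i=b_3w_ib_3$ for $i=1,2$. From $qE=w_2b_1w_3b_1$ and $Eq=w_1b_3w_1b_2$, and the same formulas with the indices 1 and 2 exchanged, we find
\[
qp_+q=y_1,\qquad pq_+p=y_2,\qquad qp_-q=z_1,\qquad pq_-p=z_2 .
\]
Here $y_1$ commutes with $y_2$, $z_1$ commutes with $z_2$, and $y_1y_2=z_1z_2=u$.

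Suppose the subgroup is special. If $p^{(s)}\neq1$ and $q^{(s)}=1$, then $y_1^{(s)}=u^{(s)}=z_1^{(s)}$, and so $p_+^{(s)}=p_-^{(s)}$. In the same way $q_+^{(s)}=q_-^{(s)}$ if $q^{(s)}\neq1$ and $p^{(s)}=1$.

Now let $p^{(s)}$ and $q^{(s)}$ both be nontrivial. For a conjugate $t$ of $p$ or $q$, write $\hat t$ for its unique fixed point in $T_s$. Then $\hat t$ is the midpoint of $[\xi,t\xi]$ for every $\xi\in T_s$. The equalities $\hat y_1=\hat y_2$ and $E\hat z_1=E\hat z_2$ give two points
\[
\xi=q\hat p_+=p\hat q_+,\qquad\eta=q_+\hat p=p_+\hat q .
\]
So $\hat q$ is the midpoint of $[\xi,\hat p_+]$, and $\hat p_+$ is the midpoint of $[\hat q,\eta]$. Thus $\xi,\hat q,\hat p_+,\eta$ are equally spaced along a geodesic. The same holds for $\xi,\hat p,\hat q_+,\eta$. Therefore $\hat p=\hat q$, that is, $p^{(s)}=q^{(s)}$.

Let $r$ be the product of these common factors of $p$ and $q$. The other factors cancel in $p_+p_-$ and in $q_+q_-$, so
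\[
p_+p_-=(ErE^{-1})(E^{-1}rE)=q_+q_- .
\]
This says that $qy_1z_1q=py_2z_2p$. Since $y_2z_2=(y_1u)(uz_1)=y_1z_1$, the element $pq$ commutes with $y_1z_1$.

The axes of $y_1$ and $z_1$ meet the axis of $u$ perpendicularly, at the centers of a black and a white tetrahedron. So $y_1z_1$ is loxodromic with the same axis as $u$, and $pq$ preserves this axis. It also preserves the plane of $\Phi$, and so it fixes the point where the two meet. But $p$ and $q$ act on this plane as half-turns about distinct points, so $pq$ fixes no point of it.
\end{proof}

\subsection{Subgroups of index less than 30}
Let $\Delta\leq\Gamma$ have index less than 30 and no element of order 3. The group $\Gamma$ acts simply transitively on pairs consisting of a face and one of its edges. We call a $\Delta$-orbit of such pairs a \emph{slot}, and identify the orbit of $\gamma(\Phi,e_3)$ with the coset $\Delta\gamma$. Then $\Gamma$ acts on slots on the right, and the stabilizers are the conjugates of $\Delta$. Put $b=b_3$ and $w=w_3$.

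We describe $\HH^3/\Delta$ by its dual graph, which is connected and bipartite. Its edges are the $f$-orbits of slots, and we continue to call them \emph{faces}. Each face has three slots, so the number $k$ of faces is at most 9. The \emph{black vertices} are the $\langle b,f\rangle$-orbits and the \emph{white vertices} are the $\langle w,f\rangle$-orbits.

Write $\F_4=\{0,1,\omega,\omega^2\}$ and identify $\langle b,f\rangle\cong A_4$ with the affine group of $\F_4$. The slots at a black vertex then have coordinates $(\alpha,j)\in(\F_4/D)\times\F_4^\times$ for an additive subgroup $D$, with
\[
(\alpha,j)f=(\alpha,\omega j),\qquad(\alpha,j)b=(\alpha+j,j),\qquad(\alpha,j)b_i=(\alpha+\omega^ij,j).
\]
The coordinate $\alpha$ names the face. Note that $b$ never exchanges two slots of one face. There are three kinds of vertex.
\begin{itemize}
\item[$\circ$] At a vertex of valence 4, no slot is $b$-fixed. Given two distinct faces, $b$ sends exactly one slot of the first to the second. The coordinates may be changed by $(\alpha,j)\mapsto(c\alpha+d,cj)$ with $c\neq0$.
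\item[$\circ$] At a vertex of valence 2, each face has exactly one $b$-fixed slot. We call the bijection between the two faces which preserves $j$ \emph{transport}. It commutes with $f$, matches the two $b$-fixed slots, and agrees with $b$ on the other slots.
\item[$\circ$] At a vertex of valence 1, a \emph{leaf}, all three slots are $b$-fixed.
\end{itemize}
The same holds at white vertices, with $w$ in place of $b$.

The element $bw$ has order 3, so it acts freely, and $xb\neq xw$ for every slot $x$. An orbit of $\langle b,w\rangle\cong S_3$ is thus either free or of size 3. In the second case we call it \emph{short}. A short orbit has the form $\{x,xw,xwb\}$, where $x$ is its only $b$-fixed slot and $xwb$ is its only $w$-fixed slot. We call $xw$ its \emph{middle} slot, and say that the orbit \emph{links} the black vertex of $x$ to the white vertex of $xwb$.

\begin{lemma}\label{lem: shape}
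One of the following holds.
\begin{enumerate}[label=(\roman*)]
\item All vertices have valence 4.
\item All vertices have valence 2.
\item For some $h\in\{0,1,2\}$, the graph consists of a black vertex $B$ and a white vertex $W$ of valence 4, one leaf attached to each of them, $h$ paths $B,K,H,W$ in which $K$ and $H$ have valence 2, and $3-h$ faces joining $B$ to $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
No slot is fixed by both $b$ and $w$, so the neighbor of a leaf has valence 4. Since $b$ cannot exchange two $w$-fixed slots, and vice versa, two leaves cannot have the same neighbor.

Assume that neither (i) nor (ii) holds, so that some vertex has valence 4. Let $g,h,v$ be the numbers of black vertices of valence $4,2,1$, and let $g',h',v'$ be the numbers of white ones. Counting faces and short orbits gives
\[
4g+2h+v=4g'+2h'+v'=k\leq9,\qquad2h+3v=2h'+3v'>0 .
\]
Hence $2g-v=2g'-v'$. Also $v\leq g'$ and $v'\leq g$.

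If $g=2$ or $g'=2$, these relations force $(g,h,v)=(g',h',v')=(2,0,1)$. Let $B$ and $W$ be the neighbors of the white and the black leaf. Applying $b$ to the slots of the white leaf gives a middle slot in each of the three other faces of $B$. The images of these under $w$ are $b$-fixed, so they belong to the black leaf. Thus these three faces all join $B$ to $W$. By connectedness the graph has only four vertices, a contradiction. It follows that $g=g'=1$, $v=v'\leq1$, and $h=h'\leq2$. Let $B$ and $W$ be the two vertices of valence 4.

Consider a maximal path of vertices of valence 2. It is attached at each end to $B$ or $W$. Suppose it begins with three vertices $H_1,H_2,H_3$, where $H_1$ is attached to $H_0\in\{B,W\}$. On the face between $H_2$ and $H_3$, take the slot fixed at $H_3$. Its short orbit crosses $H_2$ and $H_1$, and ends in a slot fixed at $H_0$. This is impossible.

Suppose next that the path is a single vertex, say white. Its two faces belong to $B$, and we may label them 0 and 1. Let $x=(0,1)$ in the coordinates of $B$, so $xb=(1,1)$. If one of $x$ and $xb$ were $w$-fixed, the other would be middle, and its image under $w$ would be a $b$-fixed slot of $B$. So $w$ acts on both by transport. From face 0 to face 1, transport has the form $(0,j)\mapsto(1,\theta j)$, and $\theta\neq1$ since $xw\neq xb$. Then
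\[
xwb=(\theta^2,\theta),\qquad xbwb=(\theta^2,\theta^2).
\]
As $wbw=bwb$, the element $w$ exchanges these two slots of one face. This too is impossible.

Hence the vertices of valence 2 lie on $h$ paths $B,K,H,W$. The face between $B$ and $K$ has exactly one middle slot, because the face between $K$ and $H$ has exactly one $b$-fixed slot.

It remains to exclude $v=0$, in which case $h\geq1$. The image under $b$ of the middle slot between $B$ and $K$ is $w$-fixed, so it lies on the first face of another path. Thus $h=2$, and $b$ sends the middle slot of each of these two faces to the $w$-fixed slot of the other. Then $b$ sends two slots of one face of $B$ to the same face, a contradiction.
\end{proof}

\begin{prop}
No subgroup of index less than 30 in $\PSL(2,\OO_3)$ is special.
\end{prop}

\begin{proof}
Suppose $\Delta$ is special of index less than 30. It has no element of order 3, so Lemma \ref{lem: shape} applies.

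\emph{Case} (i). Here $k$ is 4 or 8. A nontrivial special group has a subgroup of index 2, so we may assume $k=8$. The stabilizers $\langle b,f\rangle$, $\langle w,f\rangle$, and $\langle b,w\rangle$ of the two tetrahedra and of $e_3$ act freely on slots. Hence $\HH^3/\Delta$ is an orientable manifold made of four regular ideal tetrahedra.

There are exactly four such manifolds \cite[Theorem 1.1 and Table 1]{census}. Two are the once-punctured torus bundles with monodromy $\pm\smat2111^2$. Their monodromies have odd trace, so $H_1(\Delta;\F_2)=\F_2$. The other two are complements of two-component links in $S^3$. One is the link $6^2_2$, of linking number 3. The other is the link of linking number 7 whose complement is the Berge manifold \cite[\S2]{Hoffman}. Since these linking numbers are odd, a peripheral subgroup maps onto $H_1(\Delta;\F_2)$. All four manifolds contradict Lemma \ref{lem: homology}.

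\emph{Case} (ii). Each face has a $b$-fixed slot and a different $w$-fixed slot. So two edges of each triangle of the tessellation are reversed by elements of $\Delta$, and $\Delta$ is transitive on the ideal vertices. The stabilizer of an ideal vertex in $\Gamma$ is $\Z^2\rtimes\Z/3$, so its stabilizer in $\Delta$ is $\Z^2$. Each tetrahedron is preserved by a half-turn in $\Delta$, and the four edges which this half-turn does not reverse are paired. Since no slot is fixed by both $b$ and $w$, each edge is paired in some tetrahedron. This contradicts Lemma \ref{lem: one cusp}.

\emph{Case} (iii). Choose coordinates at $B$ and at $W$ in which the face leading to the leaf is 0. We distinguish the two systems by subscripts. For $\alpha\neq0$, the slots $(\alpha,\alpha)_B$ and $(\alpha,\alpha)_W$ are middle. Call a face joining $B$ to $W$ \emph{shared}.

A short orbit with $b$-fixed slot $\Delta\gamma$ determines the conjugacy class in $\Delta$ of the involution $\gamma b\gamma^{-1}=(\gamma wb)w(\gamma wb)^{-1}$. This involution stabilizes a tetrahedron over each of the two linked vertices. The two short orbits linking a vertex of valence 2 therefore give the same class. The three short orbits linking a leaf give the three involutions of a Klein four-group. By Lemma \ref{lem: involutions}(d), a vertex of valence 2 cannot be linked twice to a leaf.

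Consider a path $B,K,H,W$. The only middle slots on its first and last faces have the form $(\alpha,\alpha)_B$ and $(\alpha',\alpha')_W$. The short orbit through the second of these links $K$ to the black leaf. So the other short orbit at $K$, which contains the $w$-fixed slot between $B$ and $K$, links $K$ to a black vertex of valence 2. Its middle slot belongs to $B$ and is not of the form $(\beta,\beta)_B$, so it lies on a shared face.

These $h$ short orbits account for all the $b$-fixed slots of $W$ outside face 0. Hence, for each shared face $\alpha$ of $B$, the slot $(\alpha,\alpha)_Bw$ lies on face 0 of $W$. In other words,
\begin{equation}\label{eq: gluing}
(\alpha,\alpha)_B=(\pi\alpha,\pi\alpha)_W,
\end{equation}
where $\pi\alpha$ is the label of this face at $W$. By $f$-equivariance, this determines how the two systems of coordinates compare on the face. The map $\pi$ cannot fix two labels, since then $xb=xw$ for a slot $x$ which $b$ sends from one of these faces to the other.

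Suppose $h=0$. Rescale the coordinates so that $\pi1=1$. Then $\pi$ must exchange $\omega$ and $\omega^2$. The action of $\Gamma=\langle b,w,f\rangle$ on slots is now determined, so $\Delta$ is unique up to conjugacy. For $h=0$ this argument used only the absence of elements of order 3. It therefore applies to $\Gamma_1(2)$, which has $k=5$ and so falls in this case. Thus $\Delta$ is conjugate to $\Gamma_1(2)$, contradicting Lemma \ref{lem: 15}.

Suppose $h=1$. Rescale so that the path begins and ends with the faces labeled 1. Then $\pi$ must exchange $\omega$ and $\omega^2$, and \eqref{eq: gluing} gives $(\alpha,j)_B=(\alpha^2,\alpha j)_W$ on the shared faces. The middle slot of the orbit linking $K$ to $H$ is sent by $b$ to face 1 of $B$. So it is $(\alpha,\alpha^2)_B=(\alpha^2,1)_W$ for some $\alpha\in\{\omega,\omega^2\}$. It should be sent by $w$ to face 1 of $W$. But it is sent to face $\alpha^2+1=\alpha$, a contradiction.

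Suppose $h=2$. Rescale so that the shared face is labeled 1 at both $B$ and $W$. Let $x=(1,1)_B=(1,1)_W$. All three slots of the shared face are middle, and a middle slot is fixed by $wbw$. Hence $x$ is fixed by $p=f(wbw)f^{-1}$ and by $q=f^2(wbw)f^{-2}$.

Let a path run from face $\alpha$ of $B$ to face $\alpha'$ of $W$. On its first face, the $w$-fixed slot is the one which $b$ sends to the shared face, namely $(\alpha,\alpha^2)_B$. Likewise the $b$-fixed slot on its last face is $(\alpha',\alpha'^2)_W$. Transport across $K$ and then $H$ sends the $w$-fixed slot to the middle slot, and the middle slot to the $b$-fixed slot:
\[
(\alpha,\alpha^2)_B\mapsto(\alpha',\alpha')_W,\qquad(\alpha,\alpha)_B\mapsto(\alpha',\alpha'^2)_W .
\]
It therefore sends $(\alpha,1)_B$ to $(\alpha',1)_W$. As it commutes with $f$, it preserves the second coordinate, and so $\alpha'=\alpha^2$.

In particular, transport along a path sends $xb_1=(\omega^2,1)_B$ to $xw_2=(\omega,1)_W$. The slots $xb_1f^2$ and $xw_2f$ are middle. Hence $w_2$ acts on $xb_1$ as transport across $K$, and $b_1$ acts on $xw_2$ as transport across $H$. So $xb_1w_2=xw_2b_1$, and $(w_2b_1)^2$ fixes $x$. The stabilizer of $x$ is a conjugate of $\Delta$, and this contradicts Lemma \ref{lem: 27}.
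\end{proof}

This completes the proof of Theorem \ref{thm: sharp}.

\section{The figure-eight knot complement}\label{sec: eight}

\begin{proof}[Proof of Corollary \ref{cor: eight}]
Modulo 2, the generators of $\Gamma_8$ are involutions in $\SL(2,\F_4)$. The trace of their product is not in $\F_2$, so the product has order 5. The image of $\Gamma_8$ is thus dihedral of order 10. The group $\Delta_3$ is the preimage of the subgroup generated by the first involution. Hence $\Gamma_8\cap\Delta_3$ has index 5 in $\Gamma_8$, and it is special by Theorem \ref{thm: main}.

For the lower bound, recall that the knot complement is a once-punctured torus bundle with monodromy $A=\smat2111$. The fiber group $N$ is the commutator subgroup of $\Gamma_8$. Let $\Delta\leq\Gamma_8$ have index at most 4, and let $\rho$ be the action on its cosets. Then $\rho(N)$ is the commutator subgroup of a subgroup of $S_4$. So it is one of $1$, $\Z/2$, $\Z/3$, $(\Z/2)^2$, and $A_4$. Its abelianization is an $A$-invariant quotient of $\Z^2$. Since $A$ acts irreducibly modulo 2 and modulo 3, the group $\rho(N)$ is trivial or $(\Z/2)^2$.

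If $\rho(N)$ is trivial, the cover is cyclic and has one cusp. In the standard triangulation, each tetrahedron realizes a diagonal exchange on the punctured torus. Its four edges other than the diagonals are identified in opposite pairs by elements of $N$. The new diagonal is one of these four edges in the next tetrahedron. So Lemma \ref{lem: one cusp} shows that $\Delta$ is not special.

If $\rho(N)\cong(\Z/2)^2$, then $\rho(\Gamma_8)=A_4$, and a meridian acts as a 3-cycle. We may take $\Delta$ to be the stabilizer of the coset which it fixes. The cover is then the bundle with fiber $(\R^2\setminus\Z^2)/2\Z^2$ and monodromy $A$. The monodromy fixes the puncture at the origin and permutes the other three cyclically. Let $P$ be the peripheral subgroup at the fixed puncture, and let $S$ be the fiber with this puncture filled in. The cokernel of $P\to H_1(\Delta;\F_2)$ is the cokernel of $A-1$ on $H_1(S;\F_2)$. There is an exact sequence
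\[
0\to\F_2^3/\langle(1,1,1)\rangle\to H_1(S;\F_2)\to\F_2^2\to0,
\]
and $A-1$ is invertible on both outer terms. So $P$ maps onto $H_1(\Delta;\F_2)$, and $\Delta$ is not special by Lemma \ref{lem: homology}.
\end{proof}

\begin{thebibliography}{FGGTV16}

\bibitem[Ago13]{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves, and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem[ALR01]{ALR} I. Agol, D. D. Long, and A. W. Reid, \emph{The Bianchi groups are separable on geometrically finite subgroups}, Ann. of Math. (2) 153 (2001), 599--621.

\bibitem[BHW11]{BHW} N. Bergeron, F. Haglund, and D. T. Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. (2) 83 (2011), 431--448.

\bibitem[BD08]{BD} C. Bonnaf\'e and M. J. Dyer, \emph{Semidirect product decomposition of Coxeter groups}, arXiv:0805.4100.

\bibitem[Chu17]{Chu1} M. Chu, \emph{Special subgroups of Bianchi groups}, arXiv:1709.10503.

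\bibitem[Chu20]{Chu2} M. Chu, \emph{Virtually special embeddings of integral Lorentzian lattices}, arXiv:2003.04465.

\bibitem[CEPR14]{CEPR} C. Cunningham, A. Eisenberg, A. Piggott, and K. Ruane, \emph{Recognizing right-angled Coxeter groups using involutions}, arXiv:1410.4589.

\bibitem[Dav08]{Davis} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[DMP18]{DMP} J. DeBlois, N. Miller, and P. Patel, \emph{Effective virtual and residual properties of some arithmetic hyperbolic 3-manifolds}, arXiv:1806.02360.

\bibitem[ERT12]{ERT} B. Everitt, J. G. Ratcliffe, and S. T. Tschantz, \emph{Right-angled Coxeter polytopes, hyperbolic six-manifolds, and a problem of Siegel}, Math. Ann. 354 (2012), 871--905.

\bibitem[FGGTV16]{census} E. Fominykh, S. Garoufalidis, M. Goerner, V. Tarkaev, and A. Vesnin, \emph{A census of tetrahedral hyperbolic manifolds}, Exp. Math. 25 (2016), 466--481; arXiv:1502.00383.

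\bibitem[HW08]{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem[Hof09]{Hoffman} N. Hoffman, \emph{Commensurability classes containing three knot complements}, arXiv:0905.1672.

\bibitem[Kra09]{Krammer} D. Krammer, \emph{The conjugacy problem for Coxeter groups}, Groups Geom. Dyn. 3 (2009), 71--171.

\bibitem[MR03]{MR} C. Maclachlan and A. W. Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Graduate Texts in Mathematics 219, Springer, 2003.

\bibitem[Ril75]{Riley} R. Riley, \emph{A quadratic parabolic group}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 281--288.

\bibitem[Wis21]{Wise} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
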